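\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Zc}{\mathcal Z}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sg}{sgn}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Module categories over pointed Hopf algebras]{Module categories over pointed Hopf algebras over $\s_3$ and $\s_4$: a correction and a short proof}
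\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classification by Garc\'\i a Iglesias and Mombelli of exact indecomposable module categories over the pointed Hopf algebras over $\s_3$ and $\s_4$ is false as stated. We prove a corrected classification for all of these Hopf algebras, by a short argument that needs no machine computation. For $\s_3$ we list all the module categories by generators and relations.
\end{abstract}

\maketitle

\section{Introduction}

Exact module categories \cite{EO} are the natural notion of representation of a finite tensor category. For the category $\Rep(H)$ of a finite-dimensional Hopf algebra they come from $H$-comodule algebras \cite{AM}. Their classification has been studied for:
\begin{itemize}
\item[1.] Taft algebras and finite supergroups \cite{EO},
\item[2.] the small quantum group $u_q(\mathfrak{sl}_2)$ \cite{M1}, \cite{NSS},
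\item[3.] liftings of quantum linear spaces \cite{M2},
\item[4.] pointed Hopf algebras over $\s_3$ and $\s_4$ \cite{GM}.
\end{itemize}

This paper concerns the last item. Let $G=\s_3$ or $\s_4$ and let $H=\B(V)\#\ku G$ be finite-dimensional, where $V$ has a basis $(x_i)$ indexed by a conjugacy class $X=\{g_i\}$. The main theorem of \cite{GM}, Theorem 7.11, asserts that every exact indecomposable module category comes from a twisted group algebra $\ku_\psi F$ with $F\le G$, an $F$-stable subset $Y\subseteq X$, and scalars deforming the quadratic relations of $\B(V)$.

\emph{That statement is false, so we cannot prove it as printed.} For $F=G$ it allows only $Y=\emptyset$ and $Y=X$, which give comodule algebras of dimensions $|G|$ and $\dim H$. But $\s_3$ and $\sum_i x_ig_i$ generate a coideal subalgebra of dimension $12$ in the Hopf algebra of dimension $72$, and its module category is missing. Proposition \ref{pro:counter} gives such a counterexample for every $V$. A second, independent omission is that relations of higher degree can be deformed; see Remark \ref{rem:second}.

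Our goal is to repair the statement in its full generality and to give it a simple proof. The result, Theorem \ref{teo:main}, is the following.

\medbreak
\emph{Let $L\ne\ku G$ be a finite-dimensional pointed Hopf algebra over $G=\s_3$ or $\s_4$, with $\gr L=\B(V)\#\ku G$. Equivalence classes of exact indecomposable module categories over $\Rep(L)$ correspond bijectively to isomorphism classes of data consisting of}
\begin{itemize}
\item \emph{a subgroup $F\le G$ and a cocycle $\psi\in Z^2(F,\ku^\times)$,}
\item \emph{a $G$-graded $\ku_\psi F$-sub-bimodule $W\subseteq V\ot\ku_\psi F$,}
\item \emph{a compatible family $\xi$ of scalars (Definition \ref{def:comp}), one for each defining relation of the subalgebra of $\B(V)\#\ku_\psi F$ generated over $\ku_\psi F$ by $W$.}
\end{itemize}
The subsets of \cite{GM} give the particular bimodules $W=\ku Y\ot\ku_\psi F$. Compatibility is a finite test in linear algebra. We solve it completely for $\s_3$; for $\s_4$ we do not tabulate its solutions. We also recover the two byproducts of \cite{GM}, on cocycle deformations and on Galois objects.

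\medbreak
The general plan, to find the graded comodule algebras and then lift them, is that of \cite{M1}. Its main step here is generation in degree one. For $F=1$ this was proved by rewriting words case by case in \cite[Theorem 6.7]{GM}. It was treated again by Heckenberger and Sch\"afer \cite{HS}, whose criterion combines freeness with the dimensions of complementary subalgebras; see also \cite{BLM}. We also use freeness, but we compute no subalgebra. The irreducible factors of the Hilbert series of $\B(V)$ have degree at most two, so a missing generator would already be seen in degree two. There it is excluded by the eigenvalues of the braiding. This handles all $V$, $F$, $\psi$ and $W$ at once.

We take from the literature the general results of \cite{AM} and \cite{S}, and the presentations and Hilbert series of the Hopf algebras themselves. No result of \cite{GM} or \cite{M2} is used.

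\medbreak
Sections \ref{sec:prel} and \ref{sec:mod} set up comodule algebras and their equivalences. Section \ref{sec:pointed} reduces the problem to graded Hopf algebras, and Section \ref{sec:coideal} proves generation in degree one. Section \ref{sec:main} contains the classification, the counterexamples and the list for $\s_3$. The Appendix is needed only for that list.

\section{Preliminaries and notation}\label{sec:prel}

The field $\ku$ is algebraically closed of characteristic zero, and ${}_A\Mo$ is the category of finite-dimensional left $A$-modules. Comodules are left comodules, with coaction $\lambda$. An ideal is \emph{costable} if it is a subcomodule.

Let $G$ be a finite group and $V$ a Yetter--Drinfeld module over $G$, with braiding $c$ and finite-dimensional Nichols algebra $\B=\bigoplus\B(n)$. Put $H=\B\#\ku G$. We say \emph{weight} for gradings by $G$, written $M=\bigoplus M^g$, and \emph{degree} for gradings by integers. For a $G$-graded algebra $A$, let $\B\#A$ be $\B\ot A$ with the product
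\begin{equation}\label{eq:smash}
(b\ot a)(b'\ot a')=b(g\cdot b')\ot aa',\qquad a\in A^g.
\end{equation}

An $H$-comodule algebra is the same as a $G$-graded algebra $A$ with a $\B$-coaction $\delta:A\to\B\#A$ which is a weight-preserving algebra map. If $\delta(a)=\sum b\ot a'$ with $a'\in A^g$, then $\lambda(a)=\sum bg\ot a'$. Let $\delta_n:A\to\B(n)\ot A$ be the components of $\delta$, and put $\partial=\delta_1$. Then
\begin{equation}\label{eq:coass}
(\Delta_{i,j}\ot\id)\delta_{i+j}=(\id\ot\delta_j)\delta_i,
\end{equation}
where the components $\Delta_{i,j}:\B(i+j)\to\B(i)\ot\B(j)$ of the coproduct are injective, because $\B$ is a Nichols algebra.

The \emph{Loewy filtration} is $A_n=\bigcap_{m>n}\ker\delta_m$. By \eqref{eq:coass}, $A_0=\ker\partial$, and a $G$-graded ideal $J$ is costable if and only if $\partial J\subseteq V\ot J$. It suffices to test this on generators, since $\partial(ab)=\partial(a)(1\ot b)+(1\ot a)\partial(b)$.

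We write $R=\ku_\psi F$ for a twisted group algebra of a subgroup $F\le G$, with basis $e_f$ of weight $f$. A \emph{bimodule} is a $G$-graded $R$-bimodule, and morphisms preserve weights. Averaging over $F\times F$ shows that sub-bimodules have complements. Since the $e_f$ are invertible, every $G$-graded right $R$-module has a homogeneous basis.

\section{Module categories and equivariant equivalence}\label{sec:mod}

Call a finite-dimensional comodule algebra $A\ne0$ \emph{admissible} if its coinvariants are $\ku$ and its only costable right ideals are $0$ and $A$.

\begin{teo}[{\cite[\S1 and Theorem 3.3]{AM}; see also \cite[\S3]{NSS}}]\label{teo:AM}
Let $L$ be a finite-dimensional Hopf algebra. Up to equivalence, the exact indecomposable module categories over $\Rep(L)$ are the categories ${}_A\Mo$ with $A$ an admissible $L$-comodule algebra. Moreover, ${}_A\Mo\simeq{}_{A'}\Mo$ if and only if there is an invertible $(A',A)$-bimodule in the category of finite-dimensional $L$-comodules.\qed
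\end{teo}

We return to $H=\B\#\ku G$. Since $H$ is pointed, every nonzero comodule contains some $m\ne0$ with $\lambda(m)=g\ot m$, $g\in G$.

\begin{lema}\label{lem:adm}
A finite-dimensional $H$-comodule algebra $A$ is admissible if and only if $A_0=\ku_\psi F$ for some $F$ and $\psi$.
\end{lema}
\begin{proof}
Let $A$ be admissible and let $0\ne a\in A_0$ be homogeneous. Then $aA$ is a costable right ideal, so $a$ is invertible. The part of weight $1$ of $A_0$ is $\ku$, so $A_0$ is a twisted group algebra. Conversely, if $A_0=\ku_\psi F$, the coinvariants are $\ku$ and every nonzero costable right ideal contains some $e_f$.
\end{proof}

The next statement is \cite[Theorem 4.2]{GM}. We give a direct proof in the spirit of \cite[Theorems 2.18 and 3.11]{NSS}.

\begin{prop}\label{pro:morita}
Let $A,A'$ be admissible. Then ${}_A\Mo\simeq{}_{A'}\Mo$ over $\Rep(H)$ if and only if there are $h\in G$ and an algebra isomorphism $\alpha:A\to A'$ with $\lambda\alpha=(\Ad h\ot\alpha)\lambda$.
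\end{prop}
\begin{proof}
Let $M$ be an invertible bimodule as in Theorem \ref{teo:AM}. The equivalence $-\ot_{A'}M$ sends $A'$ to $M$, so $M$ has no costable right $A$-submodules other than $0$ and $M$. Take $0\ne m\in M$ with $\lambda(m)=h\ot m$. The map $a\mapsto ma$ has costable kernel and image, hence is bijective. As $A'\cong\End_A(M)$, the rule $\alpha(a)m=ma$ defines an algebra isomorphism. Applying $\lambda$ to this rule gives the formula. Conversely, take $M=\ku h\ot A$, with $A'$ acting through $\alpha^{-1}$.
\end{proof}

\section{The pointed Hopf algebras over $\s_3$ and $\s_4$}\label{sec:pointed}

\subsection{The Nichols algebras}
From now on $G=\s_n$ with $n=3,4$. The module $V$ has a basis $(x_i)_{i\in X}$, where $X$ is a conjugacy class and $x_i$ has weight $g_i=i$. There are four such modules to consider:
\begin{itemize}
\item[(i)] $X$ consists of the transpositions of $\s_3$, the transpositions of $\s_4$, or the $4$-cycles of $\s_4$, and $g\cdot x_i=\sg(g)x_{gig^{-1}}$;
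\item[(ii)] $X$ consists of the transpositions of $\s_4$, and $g\cdot x_{ab}=x_{g(a)g(b)}$, with the convention $x_{ba}=-x_{ab}$.
\end{itemize}
We recall some standard facts \cite{FK}, \cite{AG}, \cite{GHV}. The orbits $C$ of $(i,j)\mapsto(iji^{-1},i)$ on $X\times X$ have at most three elements, and $g_C=g_ig_j$ is constant on $C$. The operator $\sigma=-c$ permutes the $x_i\ot x_j$, $(i,j)\in C$, up to sign, and $\sigma^{|C|}=1$ on their span. Hence
\begin{equation}\label{eq:eigen}
\text{every eigenvalue $\ne1$ of $\sigma$ is a root of unity of order $2$ or $3$.}
\end{equation}
Each orbit gives a $\sigma$-fixed vector $\phi_C\in T(V)$. In case (i), $\phi_C=\sum_{(i,j)\in C}x_ix_j$. In case (ii) the $\phi_C$ are
\[x_{ab}^2,\qquad x_{ab}x_{cd}-x_{cd}x_{ab},\qquad x_{ab}x_{bc}+x_{bc}x_{ca}+x_{ca}x_{ab}.\]
One has $\B=T(V)/(\phi_C)$. For $n=3$ and $n=4$ its Hilbert series is, respectively,
\begin{equation}\label{eq:hilb}
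(1+t)^2(1+t+t^2),\qquad (1+t)^4(1+t+t^2)^2(1+t^2)^2.
\end{equation}

\subsection{Reduction to the graded case}
By \cite{AHS} and \cite{GG}, every finite-dimensional pointed Hopf algebra $L\ne\ku G$ over $G$ has $\gr L=H$ for one of these $V$, and
\[L=(T(V)\#\ku G)\big/\big(\phi_C-\gamma_{|C|}(1-g_C)\big)\]
for scalars $\gamma_1,\gamma_2,\gamma_3$, with $\gamma_2=0$ in case (ii). The value of $\gamma_{|C|}$ is immaterial when $g_C=1$. This applies to $\gamma_1$ for transpositions and to $\gamma_2$ for $4$-cycles. So we may assume $\gamma_2=2\gamma_1$ in case (i), and $\gamma_1=-\gamma_3$ in case (ii).

The following result appears in \cite{GM}; see also \cite{GaM}, \cite{GV}. Passing from $\s_4$ to $\s_3$ is an idea of \cite{GM}, and Clifford algebras were used to study such deformations in \cite{HV}.

\begin{prop}\label{pro:bigalois}
The algebra $\Zc=(T(V)\#\ku G)/(\phi_C-\gamma_{|C|})$ is an $(L,H)$-biGalois object.
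\end{prop}
\begin{proof}
The span of the relations is $G$-stable, so $\Zc=D\#\ku G$ with $D=T(V)/(\phi_C-\gamma_{|C|})$. Thus $\dim\Zc\le\dim H=\dim L$.

We check that $D\ne0$. In case (ii), send all $x_{ab}$ with $a<b$ to the same square root of $\gamma_1$. In case (i), take the Clifford algebra with relations
\[u^2=v^2=\gamma_1,\qquad uv+vu=\gamma_3-\gamma_1.\]
Fix an epimorphism $G\to\s_3$. Send $x_i$ to $v$ if $g_i$ maps to $(12)$, and to $u$ otherwise. Two elements of $X$ commute exactly when they have the same image in $\s_3$. So, for $|C|=1,2,3$, the element $\phi_C$ goes to $\gamma_1$, to $2\gamma_1=\gamma_2$, and to $u^2+uv+vu=\gamma_3$, respectively.

Since $\Delta(\phi_C)=\phi_C\ot1+g_C\ot\phi_C$, the coproduct of $T(V)\#\ku G$ induces commuting coactions $\Zc\to L\ot\Zc$ and $\Zc\to\Zc\ot H$. The two Galois maps are surjective, being induced by those of the Hopf algebra $T(V)\#\ku G$. They are bijective because $0<\dim\Zc\le\dim H$.
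\end{proof}

By \cite{S}, it follows that $L$ is a cocycle deformation of $H$, and that $\Zc\square_H-$ is a monoidal equivalence from $H$-comodules to $L$-comodules. Such an equivalence preserves admissible algebras and invertible bimodules. By Theorem \ref{teo:AM}, it is enough to work over $H$.

\section{Comodule subalgebras of $\B\#\ku_\psi F$}\label{sec:coideal}

Fix $R=\ku_\psi F$. Put $E=\B\#R$, with $\delta=\Delta\ot\id$, and $U=E(1)=V\ot R$. A subalgebra $K\subseteq E$ is \emph{homogeneous} if it is graded by degree, is an $H$-subcomodule, and has $K(0)=R$. We set
\[P_K(t)=|F|^{-1}\sum_n\dim K(n)\,t^n\in\Z[t].\]
For a sub-bimodule $W\subseteq U$, let $K_W$ be the subalgebra generated by $R$ and $W$. It is homogeneous, since
\begin{equation}\label{eq:prim}
\delta(e_f)=1\ot e_f,\qquad\delta(w)=w+1\ot w\quad(w\in W).
\end{equation}
Here the first summand $w$ is read in $V\ot R\subseteq\B\ot K_W$.

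The next two lemmas are instances of known embedding and freeness results; compare \cite{Ma}, \cite{Sk}, \cite{N}. We include the short proofs.

\begin{lema}\label{lem:embed}
If $A$ is admissible and $A_0=R$, the maps $\delta_n$ identify $\gr A=\bigoplus A_n/A_{n-1}$ with a homogeneous subalgebra of $E$.
\end{lema}
\begin{proof}
By \eqref{eq:coass}, $\delta_i(A_n)\subseteq\B(i)\ot A_{n-i}$. So $\delta_n$ maps $A_n$ to $E(n)$, with kernel $A_{n-1}$. For $a\in A_m$ and $b\in A_n$ we have $\delta_{m+n}(ab)=\delta_m(a)\delta_n(b)$. The image is a subcomodule, again by \eqref{eq:coass}.
\end{proof}

\begin{lema}\label{lem:free}
If $K'\subseteq K$ are homogeneous, then $P_{K'}$ divides $P_K$ in $\Z[t]$.
\end{lema}
\begin{proof}
Let $K'_+$ be the part of positive degree of $K'$, and let $Q=K/KK'_+$. Choose $m_1,\dots,m_l\in K$, homogeneous for degree and weight, whose classes form a right $R$-basis of $Q$. By induction on the degree, they generate $K$ as a right $K'$-module.

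Formula \eqref{eq:smash} makes $\B\ot Q$ a free right $E$-module with basis $1\ot\overline m_a$. The map $\theta:K\to\B\ot Q$ induced by $\delta$ is right $K'$-linear, because $\delta(k)\in k+\B\ot K'_+$ for $k\in K'$. Now $\theta(m_a)$ equals $1\ot\overline m_a$ plus an $E$-combination of basis vectors of smaller degree. So the $\theta(m_a)$ are independent over $E$, and the $m_a$ form a $K'$-basis of $K$.
\end{proof}

\begin{lema}\label{lem:two}
If $K$ is homogeneous and $W=K(1)$, then $K(2)=K_W(2)$.
\end{lema}
\begin{proof}
Rescale the $e_f$ so that the values of $\psi$ are roots of unity. All the data are defined over a finitely generated field, so we may assume $\ku=\mathbb C$. Declare orthonormal the bases $x_i\ot e_f$ of $U$ and $x_i\ot x_j\ot e_f$ of $U\ot_RU=V\ot V\ot R$. Then $W'=W^\perp$ is a sub-bimodule, and $\sigma=-c\ot\id$ is unitary.

In this proof, $W_1W_2$ stands for $W_1\ot_RW_2$ when $W_1,W_2\subseteq U$ are sub-bimodules; thus $UW_1=V\ot W_1$. If $w=\sum x_i\ot r_i$ has weight $g$, then $r_i$ has weight $g_i^{-1}g$. Hence, for $x\in V$,
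\[\sigma(w\ot_Rx)=\sigma\Big(\sum x_i\ot g_i^{-1}g\cdot x\ot r_i\Big)=-g\cdot x\ot w.\]
Therefore $\sigma(WU)=UW$ and $\sigma(W'U)=UW'$. Since $UW\perp UW'$, we also have $WU\perp W'U$.

The map $\partial:E(2)\to UU$ is injective. It sends $K_W(2)$ onto $(1-\sigma)WW$, and $K(2)$ into $\im(1-\sigma)\cap UW$. Let $u$ lie in this intersection; we must show that $u\in(1-\sigma)WW$.

Let $p$ be the orthogonal projection onto $WW$. If $z\in WW$ is orthogonal to $p(1-\sigma)WW$, then $\langle\sigma z,z\rangle=\langle z,z\rangle$. Hence $\sigma z=z$, so $z\perp\im(1-\sigma)$ and $z\perp pu$. It follows that $pu=p(1-\sigma)v$ for some $v\in WW$.

The vector $u'=u-(1-\sigma)v$ lies in $UW$ and is orthogonal to $WW$, so $u'\in W'W$. Then $\sigma u'\in UW'$, whence $\langle\sigma u',u'\rangle=0$. But $u'\in\im(1-\sigma)$, and on this space all eigenvalues of the unitary operator $\sigma$ have negative real part, by \eqref{eq:eigen}. Thus $u'=0$.
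\end{proof}

\begin{teo}\label{teo:degree1}
Every homogeneous subalgebra $K\subseteq E$ equals $K_W$, where $W=K(1)$.
\end{teo}
\begin{proof}
Apply Lemma \ref{lem:free} to $K_W\subseteq K\subseteq E$. The quotient $P_K/P_{K_W}$ is an integer polynomial dividing \eqref{eq:hilb}, so
\[P_K/P_{K_W}=(1+t)^a(1+t+t^2)^b(1+t^2)^d\]
with $a,b,d\ge0$. By Lemma \ref{lem:two} it is congruent to $1$ modulo $t^3$. The coefficient of $t$ gives $a=b=0$, and then that of $t^2$ gives $d=0$.
\end{proof}

\begin{rmk}\label{rem:W}
The possible $W$ are found as in \cite{O}. Pick one $g$ in each double coset $FgF$ meeting $X$. Then $W$ amounts to a choice of subspaces $W^g\subseteq U^g$ stable under the operators $u\mapsto e_fu\,e_{g^{-1}fg}^{-1}$, for $f\in F\cap gFg^{-1}$.
\end{rmk}

\section{Representations of $\Rep(\B\#\ku G)$}\label{sec:main}

\subsection{A family of comodule algebras}
Fix a triple $(W,F,\psi)$ as above. Let $T=T_R(W)\subseteq T(V)\#R$ be the tensor algebra of $W$ over $R$; it is a comodule algebra by \eqref{eq:prim}. Let $I$ be the kernel of the projection $T\to K_W$. Note that $\delta_m$ vanishes on $T(n)$ for $m>n$, and that
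\begin{equation}\label{eq:top}
\delta_n:T(n)\to\B(n)\ot R\quad\text{is the projection onto }K_W(n).
\end{equation}
Choose sub-bimodules $S$ and $N$, graded by degree, with
\[T=S\oplus I,\qquad I=N\oplus(WI+IW).\]
So $S$ is a space of normal forms, with $S(0)=R$ and $S(1)=W$, and $N$ is a minimal space of relations of $K_W$. Both are finite-dimensional.

An \emph{isomorphism} $(W,F,\psi)\to(W',F',\psi')$ is a pair $(h,\mu)$, where $h\in G$ and $\mu:R\to R'$ is an algebra isomorphism such that $\mu(e_f)\in\ku e_{hfh^{-1}}$ and $(h\ot\mu)W=W'$. It induces an algebra isomorphism $h\ot\mu:T\to T'$. We choose the spaces $S$ and $N$ so that all these isomorphisms respect them. To do so, take one triple in each class, average the projections over its finite automorphism group, and transport the result.

Our parameters are bimodule morphisms $\xi:N\to R$. On a right $R$-basis $(r_j)$ of $N$ with weights $f_j$, such a morphism is a family of scalars: $\xi(r_j)=\xi_je_{f_j}$, which is read as $0$ if $f_j\notin F$. These will be the constant terms of the deformed relations. The coaction forces all the other terms.

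\begin{defi}\label{def:comp}
Given $\xi$, construct $\rho:N\to S$ by induction on the degree $d\ge2$. Let $J_{<d}$ be the span of the elements $a(r-\rho(r))b$, where $a,b\in T$ and $r\in N$ are homogeneous and their degrees add up to less than $d$. For $r\in N(d)$, consider the system of linear equations
\begin{equation}\label{eq:rho}
\rho(r)\in\xi(r)+S(1)+\dots+S(d-1),\qquad\partial(r-\rho(r))\in V\ot J_{<d}.
\end{equation}
If at every stage it has exactly one solution, put
\[J_\xi=(r-\rho(r):r\in N),\qquad\Bc(W,F,\psi,\xi)=T/J_\xi.\]
If, in addition, this algebra is not zero, we call $\xi$ \emph{compatible} with $(W,F,\psi)$.
\end{defi}

By uniqueness of the solutions, $\rho$ is a bimodule morphism. By \eqref{eq:rho}, $J_\xi$ is costable. Since $N$ generates $I$, induction on the degree gives
\begin{equation}\label{eq:span}
T_{<d}=S_{<d}+J_{<d},
\end{equation}
and this uses only that $\rho$ lowers degrees.

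\begin{lema}\label{lem:flat}
Let $J\ne T$ be a costable ideal such that $I$ is generated by top-degree components of elements of $J$. Then $T=S\oplus J$, and $A=T/J$ is admissible, with $A_0=R$ and $\partial A_1=W$. This applies to $J_\xi$ when $\xi$ is compatible.
\end{lema}
\begin{proof}
As in \eqref{eq:span}, $T=S+J$. Since $J$ is $G$-graded and proper, $R$ embeds in $A$. If $0\ne s\in S$ has top degree $n$, then by \eqref{eq:top} $\delta_n(s)$ is a nonzero element of $\B(n)\ot R\subseteq\B(n)\ot A$. So the class of $s$ lies in $A_n\setminus A_{n-1}$, where $A_{-1}=0$. Thus $S\cap J=0$ and $A_n$ is the image of $S_{\le n}$. Now use Lemma \ref{lem:adm}.
\end{proof}

\begin{rmk}
Compatibility is a finite test. Let $W\ne0$ and let $m$ be the top degree of $K_W$, so that $N$ lies in degrees at most $m+1$. Once \eqref{eq:rho} has been solved, $T/J_\xi\ne0$ if and only if $S\cap J_{<3m+1}=0$. The condition is necessary by Lemma \ref{lem:flat}. If it holds, reduction by \eqref{eq:span} defines an associative product on $S$ in which the defining relations hold.
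\end{rmk}

\begin{prop}\label{pro:lift}
Let $A$ be admissible, with $A_0=R$ and $\partial A_1=W$. There is a unique comodule algebra map $\pi:T\to A$ which is the identity on $R$. It is surjective, and its kernel is $J_\xi$ for a unique compatible $\xi$.
\end{prop}
\begin{proof}
By \eqref{eq:prim}, such maps correspond to the bimodule sections of
\[0\longrightarrow R\longrightarrow A_1\overset{\partial}{\longrightarrow}W\longrightarrow0.\]
A section exists. Two sections differ by a morphism $W\to R$, which extends to a morphism $\eta:U\to R$. If $g_i\notin F$, then $\eta(x_i)=0$ because of its weight. If $g_i\in F$, conjugation by $e_{g_i}$ fixes $\eta(x_i)\in\ku e_{g_i}$ and sends $x_i$ to $-x_i$, so again $\eta(x_i)=0$. Hence $\pi$ is unique.

By Lemma \ref{lem:embed} and Theorem \ref{teo:degree1}, $\gr A=K_W$. So, by \eqref{eq:top}, $\pi$ maps $S_{\le n}$ bijectively onto $A_n$ for all $n$. In particular $T=S\oplus J$, where $J=\ker\pi$. For $r\in N(d)$ we have $\delta_d\pi(r)=0$, so $\pi(r)=\pi(\rho(r))$ for a unique $\rho(r)\in S_{<d}$. The map $\rho$ is a bimodule morphism; let $\xi$ be its component in $S(0)=R$.

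Define $J_{<d}$ from this $\rho$. By \eqref{eq:span}, $J\cap T_{<d}=J_{<d}$. Since $J$ is costable and $\partial$ lowers degrees, $\rho(r)$ solves \eqref{eq:rho}. Any other solution differs from it by some $s\in S(1)+\dots+S(d-1)$ with $\partial\pi(s)=0$. Then $\pi(s)\in R$, and so $s=0$. Thus $\xi$ is compatible and $J=J_\xi$. Finally, $J_\xi$ determines $\xi$, because $\rho(r)$ is the component of $r$ in $S$ along $J_\xi$.
\end{proof}

\subsection{Module categories over $\Rep(L)$}

\begin{teo}\label{teo:main}
Let $L\ne\ku G$ be a finite-dimensional pointed Hopf algebra over $G=\s_3$ or $\s_4$, and let $H=\gr L$.
\begin{itemize}
\item[1.] The exact indecomposable module categories over $\Rep(H)$ are, up to equivalence, precisely the categories ${}_{\Bc(W,F,\psi,\xi)}\Mo$ with $\xi$ compatible.
\item[2.] Two data $(W,F,\psi,\xi)$ and $(W',F',\psi',\xi')$ give equivalent module categories if and only if some isomorphism of triples $(h,\mu)$ carries $J_\xi$ onto $J_{\xi'}$, that is, satisfies $\xi'\circ(h\ot\mu)=\mu\circ\xi$.
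\item[3.] Both statements hold over $\Rep(L)$, with $\Zc\square_H\Bc(W,F,\psi,\xi)$ in place of $\Bc(W,F,\psi,\xi)$.
\end{itemize}
\end{teo}
\begin{proof}
1. Combine Theorem \ref{teo:AM}, Lemmas \ref{lem:adm} and \ref{lem:flat}, and Proposition \ref{pro:lift}.

2. Suppose the categories are equivalent, and take $(h,\alpha)$ as in Proposition \ref{pro:morita}. Then $\alpha$ conjugates weights by $h$, and $\partial\alpha=(h\ot\alpha)\partial$. So $\alpha$ restricts to an isomorphism $\mu:R\to R'$, and $(h,\mu)$ is an isomorphism of triples. The uniqueness in Proposition \ref{pro:lift} gives $\alpha\pi(h\ot\mu)^{-1}=\pi'$, whence $(h\ot\mu)J_\xi=J_{\xi'}$. Conversely, such a pair induces a map $\alpha$ as in Proposition \ref{pro:morita}. The two forms of the condition agree because $h\ot\mu$ respects $S$, $N$ and the systems \eqref{eq:rho}.

3. This follows from Proposition \ref{pro:bigalois} and the paragraph after it.
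\end{proof}

For $W=U$, the space $N$ has the $R$-basis $(\phi_C)$, and $\partial\phi_C=0$. Hence $\rho=\xi$, and $\Bc(U,F,\psi,\xi)$ is the algebra
\[\Ac(X,F,\psi,\xi)=(T(V)\#R)/(\phi_C-\xi_Ce_{g_C})\]
of \cite{GM}. We recover \cite[Corollary 7.12]{GM}.

\begin{cor}
Every $H$-Galois object is isomorphic to some $\Ac(X,G,\psi,\xi)$.
\end{cor}
\begin{proof}
A Galois object has dimension $\dim H$. It is admissible by the structure theorem for its Hopf modules \cite[Chapter 8]{Mo}. By Proposition \ref{pro:lift} it is some $\Bc(W,F,\psi,\xi)$ with $\dim K_W=\dim H$. This forces $F=G$ and $W=U$.
\end{proof}

\subsection{Comparison with the earlier statement}
For an $F$-stable subset $Y\subseteq X$, let $\Bc'(Y,F,\psi,\xi)$ be the subalgebra of $\Ac(X,F,\psi,\xi)$ generated by $R$ and the $x_i$, $i\in Y$. According to \cite[Theorem 7.11]{GM}, these algebras give all exact indecomposable module categories.

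\begin{prop}\label{pro:counter}
For each of the four modules $V$, some exact indecomposable module category over $\Rep(H)$ is not equivalent to any ${}_{\Bc'(Y,F,\psi,\xi)}\Mo$.
\end{prop}
\begin{proof}
Take $R=\ku G$, so that $E=H$. The map $x_i\mapsto x_ig_i^{-1}$ identifies the $G$-module $V$ with $U^1$, on which $G$ acts by conjugation. This module is reducible, since $(\dim V)^2>|G|$. Let $M$ be a proper nonzero submodule of $U^1$ and put $W=M\,\ku G$. Then $W$ is a sub-bimodule different from $0$ and $U$. By Lemma \ref{lem:adm} the coideal subalgebra $K_W\subseteq H$ is admissible, and
\[(K_W)_0=\ku G,\qquad|G|<\dim K_W<\dim H.\]

Suppose that $\Bc'=\Bc'(Y,F,\psi,\xi)$ gives the same module category. Then $\Ac(X,F,\psi,\xi)\ne0$, and Lemma \ref{lem:flat} applied to this algebra gives $\Bc'_0=\ku_\psi F$. So $\Bc'$ is admissible. By Proposition \ref{pro:morita}, $F=G$ and $\dim\Bc'=\dim K_W$. But then $Y=\emptyset$ or $Y=X$, and $\dim\Bc'$ is $|G|$ or $\dim H$, a contradiction.
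\end{proof}

The step that fails is \cite[Theorem 3.2]{GM}, quoted there from \cite{M2}. It states that $\gr A$ always has the form $K\#\ku_\psi F$ with $K\subseteq\B$.

\subsection{Module categories in the case of $\s_3$}
Index the transpositions by $\Z_3$, so that $c(x_k\ot x_l)=-x_{2k-l}\ot x_k$. Let $\tau$ be the $3$-cycle with $\tau\cdot x_k=x_{k+1}$, and let $\zeta$ be a primitive cube root of $1$. Up to isomorphism of triples, $\psi=1$ and $F$ is one of $1$, $\langle g_0\rangle$, $\langle\tau\rangle$, $\s_3$. Define $v_k\in U$ by
\[v_k=x_k\quad\text{if }\tau\notin F,\qquad v_k=\sum_{m\in\Z_3}\zeta^{-km}x_m\ot\tau^{-m}\quad\text{if }\tau\in F.\]
The weight of $v_k$ is $g_k$ in the first case and $g_0$ in the second.

Let $Y$ be one of $\emptyset$, $\{0\}$, $\{1,2\}$, $\Z_3$. Let $A(Y,F,a,b)$ be the algebra generated by $\ku F$ and elements $y_k$, $k\in Y$, with relations
\begin{gather}
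g_0y_kg_0=-y_{-k}\quad\text{if }g_0\in F,\qquad\tau y_k\tau=\zeta^ky_k\quad\text{if }\tau\in F,\label{eq:act}\\
y_k^2=a_k,\notag\\
y_1y_2y_1-y_2y_1y_2=b\,g_0\quad\text{if }Y=\{1,2\},\notag\\
y_0y_1+y_1y_2+y_2y_0=0=y_1y_0+y_2y_1+y_0y_2\quad\text{if }Y=\Z_3.\notag
\end{gather}
The scalars that occur are subject to two conditions: $a_1=a_2$ if $Y=\{1,2\}$ or $g_0\in F$, and $b=0$ if $g_0\notin F$. We give $y_k$ the weight of $v_k$, and set $\delta(y_k)=v_k+1\ot y_k$ and $\delta(f)=1\ot f$.

\begin{cor}\label{cor:s3}
For $G=\s_3$, the exact indecomposable module categories over $\Rep(H)$ are precisely the categories ${}_{A(Y,F,a,b)}\Mo$. The only equivalences among them are the change $b\mapsto-b$ and, when $Y=\Z_3$ and $g_0\notin F$, the permutations of $a_0,a_1,a_2$.
\end{cor}
\begin{proof}
\emph{Bimodules.} The $v_k$ form a right $R$-basis of $U$ and satisfy \eqref{eq:act}. If $\tau\notin F$, the weight spaces of $U$ have dimension at most one. If $\tau\in F$, then $U=U^{g_0}R$, and the $v_k$ are a basis of $U^{g_0}$ with distinct eigenvalues for $u\mapsto\tau u\tau$. In both cases the sub-bimodules are the $\bigoplus_{k\in Y}v_kR$ with $Y\subseteq\Z_3$, where $Y=-Y$ if $g_0\in F$.

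In a pair $(h,\mu)$ preserving $F$, the map $\mu$ is $\Ad h$ twisted by a character of $F$. The pairs $(f,\Ad f)$ with $f\in F$ are inner and preserve every ideal. If $g_0\in F$, there remains the sign character, which fixes the $v_k$ and negates $g_0\in R$. If $F=1$, the group $\s_3$ permutes the $v_k$ up to a common sign. If $F=\langle\tau\rangle$, the character $\tau\mapsto\zeta$ gives $v_k\mapsto v_{k+1}$, and $h=g_0$ gives $v_k\mapsto-v_{-k}$. This accounts for the four sets $Y$ and, by Theorem \ref{teo:main}, for the stated equivalences.

\emph{Relations of $K_W$.} If $\tau\in F$, then in $T(V)\#R$ we have
\[v_kv_l=\sum_{m,j}\zeta^{(l-k)m-lj}\,x_mx_{m+j}\ot\tau^{-j}.\]
Since $c(x_m\ot x_{m+j})=-x_{m-j}\ot x_m$, it follows that $c(v_kv_l)=-v_{2k-l}v_k$, for every $F$. The map $\partial=1+c_1+c_1c_2+\cdots$ and the quantum symmetrizers are polynomials in the braidings $c_j$. They are therefore given on words in the $v_k$ by the same formulas as on words in the $x_k$. In particular, $r=v_1v_2v_1-v_2v_1v_2$ satisfies
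\begin{equation}\label{eq:braid}
\partial r=v_0\ot_R(v_2^2-v_1^2).
\end{equation}
Also, $I$ is generated by the squares $v_k^2$, together with $r$ if $Y=\{1,2\}$, or with the two cyclic sums if $Y=\Z_3$. Indeed, it suffices to check this for $F=1$, and only $Y=\{1,2\}$ needs comment. There $r\in I$ by \eqref{eq:braid}, and the relations leave the six words $1,x_1,x_2,x_1x_2,x_2x_1,x_1x_2x_1$. These have distinct weights, and applying $\partial$ shows that they are nonzero in $\B$.

\emph{Deformations.} Let $\pi:T\to A$ be as in Proposition \ref{pro:lift}, and put $y_k=\pi(v_k)$. The quadratic relations are killed by $\partial$, so their images lie in $R$. By weight, $y_k^2$ is a scalar $a_k$, and $a_k=a_{-k}$ if $g_0\in F$. If $\tau\notin F$, the cyclic sums vanish because their weights are $\tau^{\pm1}$. If $\tau\in F$, they are scalars which conjugation by $\tau$ multiplies by $\zeta^{\pm1}$, so again they vanish. If $Y=\{1,2\}$, then \eqref{eq:braid} gives $\pi(r)\in A_1$ and $(a_2-a_1)v_0\in W$. Hence $a_1=a_2$ and $\pi(r)\in R^{g_0}$.

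Conversely, the listed relations generate a costable ideal of $T$, by \eqref{eq:braid}. It is proper by Proposition \ref{pro:nonzero}. By Lemma \ref{lem:flat}, $A(Y,F,a,b)$ is admissible of dimension $\dim K_W$. In particular, the surjection $A(Y,F,a,b)\to A$ just obtained is an isomorphism.
\end{proof}

\begin{rmk}\label{rem:second}
Take $F=\langle g_0\rangle$, $Y=\{1,2\}$ and $b\ne0$. Then $W=\ku Y\ot R$ is of the type considered in \cite{GM}, yet the module category is again missing there. Indeed, each nonzero $\Bc'$ has the automorphism $x_i\mapsto-x_i$, $e_f\mapsto e_f$. It fixes $\Bc'_0$ and is $-1$ on the image of the unique section in Proposition \ref{pro:lift}. An equivalence would transport it, by Proposition \ref{pro:morita}, to an automorphism $y_k\mapsto-y_k$, $g_0\mapsto g_0$ of $A(Y,F,a,b)$. This forces $b=0$. So \cite[Lemma 7.10]{GM} fails as well.
\end{rmk}

\section{Appendix: $A(Y,F,a,b)\ne0$}

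\begin{prop}\label{pro:nonzero}
None of the algebras in Corollary \ref{cor:s3} is zero.
\end{prop}
\begin{proof}
Suppose first that $\tau\notin F$. The cases $|Y|\le1$ are clear.

For $Y=\{1,2\}$, choose $t\in\ku$ with $2t(3a_1-4t^2)=b$. Take the Clifford algebra with relations $g_0^2=1$, $u^2=a_1-t^2$ and $ug_0=-g_0u$. Then $y_1=u+tg_0$ and $y_2=u-tg_0$ satisfy all the relations.

Let $Y=\Z_3$ and $F=1$. If all the $a_k$ vanish, the algebra is $\B$. Otherwise we may assume $a_0\ne0$ and choose $t$ with $(1-t)^3a_0+t^3a_1=a_2$. Take the Clifford algebra with relations
\[y_0^2=a_0,\qquad y_1^2=a_1,\qquad y_0y_1+y_1y_0=-(1-t)a_0-ta_1,\]
and put $y_2=(1-t)y_0+ty_1$. Then $y_2^2=a_2$ and both cyclic sums vanish. For $F=\langle g_0\rangle$, form the smash product of $A(\Z_3,1,a,0)$ with its involution $y_k\mapsto-y_{-k}$.

Now let $\tau\in F$. The algebra $A'=A(Y,F\cap\langle g_0\rangle,a,b)$ is nonzero and $\s_3$-graded. Let $\omega$ be the representation of $\s_3$ on the space with basis $(\epsilon_j)_{j\in\Z_3}$ given by $\omega(g_k)\epsilon_j=\epsilon_{k-j}$. Put $\Theta\epsilon_j=\zeta^j\epsilon_j$, so that $\Theta\,\omega(g_k)\,\Theta=\zeta^k\omega(g_k)$. Send each $z\in A'$ of weight $g$ to $z\ot\omega(g)$, and send $\tau$ to $1\ot\Theta$. This defines a unital algebra map $A(Y,F,a,b)\to A'\ot\End(\ku^3)$.
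\end{proof}

\begin{thebibliography}{GHV}

\bibitem[AG]{AG} N. Andruskiewitsch and M. Gra\~na, \emph{From racks to pointed Hopf algebras}, Adv. Math. 178 (2003).

\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger and H.-J. Schneider, \emph{The Nichols algebra of a semisimple Yetter--Drinfeld module}, Amer. J. Math. 132 (2010).

\bibitem[AM]{AM} N. Andruskiewitsch and M. Mombelli, \emph{On module categories over finite-dimensional Hopf algebras}, J. Algebra 314 (2007).

\bibitem[BLM]{BLM} J. Blasiak, R. I. Liu and K. M\'esz\'aros, \emph{Subalgebras of the Fomin--Kirillov algebra}, arXiv:1310.4112.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem[FK]{FK} S. Fomin and A. N. Kirillov, \emph{Quadratic algebras, Dunkl elements, and Schubert calculus}, Progr. Math. 172 (1999).

\bibitem[GG]{GG} G. A. Garc\'\i a and A. Garc\'\i a Iglesias, \emph{Finite dimensional pointed Hopf algebras over $\s_4$}, Israel J. Math. 183 (2011).

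\bibitem[GaM]{GaM} G. A. Garc\'\i a and M. Mastnak, \emph{Deformation by cocycles of pointed Hopf algebras over non-abelian groups}, arXiv:1203.0957.

\bibitem[GM]{GM} A. Garc\'\i a Iglesias and M. Mombelli, \emph{Representations of the category of modules over pointed Hopf algebras over $\s_3$ and $\s_4$}, Pacific J. Math. 252 (2011). Statements and numbering refer to arXiv:1006.1857.

\bibitem[GV]{GV} A. Garc\'\i a Iglesias and C. Vay, \emph{Copointed Hopf algebras over $\s_4$}, arXiv:1706.06624.

\bibitem[GHV]{GHV} M. Gra\~na, I. Heckenberger and L. Vendramin, \emph{Nichols algebras of group type with many quadratic relations}, Adv. Math. 227 (2011).

\bibitem[HS]{HS} I. Heckenberger and K. Sch\"afer, \emph{Left coideal subalgebras of Nichols algebras}, arXiv:2306.08395.

\bibitem[HV]{HV} I. Heckenberger and L. Vendramin, \emph{PBW deformations of a Fomin--Kirillov algebra and other examples}, Algebr. Represent. Theory 22 (2019).

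\bibitem[Ma]{Ma} A. Masuoka, \emph{On Hopf algebras with cocommutative coradicals}, J. Algebra 144 (1991).

\bibitem[M1]{M1} M. Mombelli, \emph{Module categories over pointed Hopf algebras}, arXiv:0811.4090.

\bibitem[M2]{M2} M. Mombelli, \emph{Representations of tensor categories coming from quantum linear spaces}, arXiv:0907.4517.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS 82, Amer. Math. Soc., 1993.

\bibitem[N]{N} D. Nakamura, \emph{Freeness and divisibility for right $H$-simple left $H$-comodule algebras over a pointed Hopf algebra $H$}, arXiv:2607.24039.

\bibitem[NSS]{NSS} D. Nakamura, T. Shibata and K. Shimizu, \emph{Exact module categories over $\Rep(u_q(\mathfrak{sl}_2))$}, arXiv:2503.21265.

\bibitem[O]{O} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003).

\bibitem[S]{S} P. Schauenburg, \emph{Hopf bigalois extensions}, Comm. Algebra 24 (1996).

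\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007).

\end{thebibliography}

\end{document}
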